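\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\G}{\mathbb G}
\newcommand{\Hb}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Y}{\mathbb Y}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\hG}{\widehat{\mathbb G}}
\newcommand{\DG}{\mathfrak P_{\mathrm{Digraphs}}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Malt}{Malt}
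\DeclareMathOperator{\Lad}{Lad}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\HM}{HM}
\DeclareMathOperator{\pos}{pos}

\title{The Finite Levels of the pp-constructability Poset of Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Every finite digraph $\G$ comes with a constraint satisfaction problem (CSP): decide whether a given finite digraph has a homomorphism to $\G$. Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk} proved that each such problem is in P or NP-complete. The dividing line is described by \emph{primitive positive (pp) constructions}~\cite{BOP}. We write $\G\leq\Hb$ if $\G$ pp-constructs $\Hb$; in this case the CSP of $\Hb$ reduces to that of $\G$ in logarithmic space. Identifying digraphs that pp-construct each other gives a poset $\DG$, whose elements we call \emph{types}.

One can explore this poset from the top. A digraph lies on the \emph{$n$-th level} if the longest chain with this digraph as its least element has $n$ elements. Bodirsky and Starke~\cite{BS} determined the first three levels; see also Theorem~3.1 of Starke's thesis~\cite{Starke}. The first level is the loop $\C_1$ and the second is the edge $\Pb_1$. The third consists of the transitive tournament $\T_3$ and the directed cycles $\C_p$ of prime length. The thesis also finds the lower covers of $\C_p$, and asks for those of $\T_3$, whether there are only finitely many types above $\T_4$, and whether there are infinite ascending chains. Meyer and Starke~\cite{MS} have since determined the third level for arbitrary finite structures. Complete descriptions are also known for smooth digraphs~\cite{BSV} and for several classes of Boolean structures~\cite{BV,BKap,Olsak}.

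\subsection*{Contributions and Structure of the Article}

Our main result describes which digraphs occur on the finite levels, for all levels at once. There are just two obstacles. The first is the descending chain of oriented paths $\E_k:=\Pb(k+1,1,k+1)$, which consist of $k+1$ forward edges, one backward edge and $k+1$ forward edges. The second is a family of digraphs $\Y_m$ with $\Y_m<\Y_{m+2}$. The corresponding minor conditions $\Malt(k)$ and $\Lad(m)$ are given in Definition~\ref{def:conditions}.

\begin{maintheorem}\label{thm:main}
Let $\G$ be a finite digraph. Then the following are equivalent:
\begin{enumerate}[label=(\arabic*),nosep]
\item $\G$ lies on a finite level of $\DG$;
\item $\G$ pp-constructs only finitely many types of digraphs;
\item $\G\models\Malt(k)$ for some $k\geq1$, and $\G\models\Lad(m)$ for all $m\geq2$;
\item $\G\not\leq\E_k$ for some $k\geq1$, and $\G\not\leq\Y_m$ for all $m\geq2$.
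\end{enumerate}
\end{maintheorem}

\begin{maincorollary}\label{cor:tournaments}
There are only finitely many types above $\T_4$, and there is an infinite ascending chain above $\T_5$. So $\T_n$ lies on a finite level if and only if $n\leq4$.
\end{maincorollary}

The method also gives the next two levels explicitly. Here $+$ is disjoint union, and $\E_2'\equiv\E_2$ and $\E_2^+$ are digraphs constructed in Section~\ref{sec:levels}.

\begin{maintheorem}\label{thm:levels}
Let $p,q,r$ range over distinct primes. The fourth and fifth levels of $\DG$ are as follows.
\begin{align*}
\text{Level 4:}\quad&\C_{pq},\quad \T_3\times\C_p,\quad \E_2.\\
\text{Level 5:}\quad&\C_{pqr},\quad \C_p+\C_q,\quad \T_3\times\C_{pq},\quad \T_3+\C_p,\quad \E_2'\times\C_p,\quad \E_2^+,\quad \E_3.
\end{align*}
Every digraph that is not on the first five levels lies below a digraph on the fifth level.
\end{maintheorem}

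Section~\ref{sec:malt} introduces the minor conditions. Section~\ref{sec:shapes} groups minor conditions by their \emph{shape}. Section~\ref{sec:towers} shows that a digraph with $\Malt(k+1)$ is governed by shapes with at most $k$ minimal elements below the top. Section~\ref{sec:ladders} shows that such a shape can be compressed to bounded size unless it contains a \emph{ladder}, and that ladders produce ascending chains. The main theorems are proved in Sections~\ref{sec:main} and~\ref{sec:levels}.

We build on several known ideas. The condition $\Malt(k)$ weakens the elevator condition of~\cite[Chapter~6]{Starke}, and we refute it with the staircases used there. Repeatedly factoring a digraph by common neighbours is Kazda's method for Maltsev digraphs~\cite{Kazda}; see also~\cite{CEJN}. Our bound on the number of minimal elements is an absorption argument in the style of Barto and Kozik~\cite{BK}. For minor conditions as diagrams of finite sets see~\cite{HJO}.

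\section{Preliminaries}

All digraphs are finite. A digraph is \emph{trivial} if it has a loop or no edge, that is, if it has the type of $\C_1$. We write $v\parallel w$ if $v$ and $w$ are incomparable.

A \emph{minion} is a functor $M$ from finite sets to finite sets with $M(S)=\emptyset$ exactly for $S=\emptyset$. We think of $f\in M(S)$ as an operation with variable set $S$. Its image $f_\pi$ under $M(\pi)$ is its \emph{minor along $\pi$}. The main example is $\Pol(\G)$, which sends $S\neq\emptyset$ to the set of homomorphisms $\G^S\to\G$. Homomorphisms of minions are natural transformations. A \emph{minor condition} is a finite system of equations between minors, and $\G\models\Sigma$ means $\Pol(\G)\models\Sigma$. The condition $\Sigma_p$ is $f(x_1,\dots,x_p)\approx f(x_2,\dots,x_p,x_1)$.

For $A\subseteq S$ we regard $M(A)$ as a subset of $M(S)$, and call its elements \emph{independent of} $S\setminus A$. If $A\cap B\neq\emptyset$, then $M(A)\cap M(B)=M(A\cap B)$: take the minor along a map that fixes $A$ and sends $S\setminus A$ into $A\cap B$. We call $M$ \emph{constant-free} if this equation also holds for disjoint sets. Any other minion satisfies $f(x)\approx f(y)$, and hence every minor condition. If $\G$ is nontrivial, then $\Pol(\G)$ is constant-free.

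We use the following known facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:free} We have $\Hb\leq\G$ if and only if $\Pol(\Hb)\to\Pol(\G)$~\cite{BOP}. For $\G=(V,E)$, the \emph{free structure} has vertex set $M(V)$ and edges $(f_{\rm tail},f_{\rm head})$ for $f\in M(E)$. A homomorphism $\varphi$ from it to $\G$ gives $M\to\Pol(\G)$, by $f\mapsto(a\mapsto\varphi(f_a))$~\cite{BBKO}.
\item\label{F:cyclic} If $\G$ satisfies a minor condition that projections do not satisfy, then $\G\models\Sigma_p$ for all primes $p>|V(\G)|$ (\cite{BK}, applied to the core of $\G$).
\item\label{F:dual} For every finite relational tree $T$ there is a finite structure $D_T$ such that a finite structure maps to $D_T$ if and only if $T$ does not map to it~\cite{NT}.
\item\label{F:newman} (Newman's lemma.) If any two out-neighbours of a vertex in a finite acyclic digraph have a common descendant, then each connected component has exactly one sink.
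\end{enumerate}
A digraph $\G$ is a \emph{blocker} for $\Sigma$ if, for all minions $M$, we have $M\to\Pol(\G)$ exactly when $M\not\models\Sigma$.

\section{Maltsev Variables}\label{sec:malt}

Let $f\in M(S)$ and $Z\subseteq S$. Write $f(\bar y;\bar w)$, where $\bar y$ lists the variables in $Z$. We say that $f$ is \emph{Maltsev in $Z$} if there is an operation $g$ with
\[g(\bar x,\bar x,\bar y;\bar w)\approx f(\bar y;\bar w)\approx g(\bar y,\bar x,\bar x;\bar w).\]

\begin{observation}\label{obs:malt}
(a) If $f$ is Maltsev in $Z$ and $\pi^{-1}(Z')\subseteq Z$, then $f_\pi$ is Maltsev in $Z'$.

(b) Let $f$ be Maltsev in its $i$-th variable, with witness $g$, and let $g$ preserve a binary relation $T$. Apply $f$ to pairs of which the $i$-th lies in $T\circ T^{-1}\circ T$ and the others lie in $T$. Then the result lies in $T$. Indeed, if the $i$-th pair is $(a,b)$, apply $g$ to $(a,b'),(a',b'),(a',b)\in T$ and the other pairs.
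\end{observation}

\begin{definition}\label{def:conditions}
The condition $\Malt(k)$ asks for a $k$-ary operation that is Maltsev in each single variable.

For $m\geq2$ let $S_m=\{0,1\}^{\{0,\dots,m+1\}}$, and let $\pi_i$ be the projection of $S_m$ to the coordinate $i$ and the coordinates $j\geq i+2$. The \emph{ladder condition} $\Lad(m)$ asks for an operation $f$ with variable set $S_m$ such that
\begin{itemize}[nosep]
\item $f$ is Maltsev in the variable $\mathbf 1=(1,\dots,1)$;
\item for $1\leq i\leq m$, the minor $f_{\pi_i}$ is independent of the variables $z$ with $z_i=0$;
\item for $i\in\{0,m+1\}$, the minor $f_{\pi_i}$ is Maltsev in the set of variables $z$ with $z_i=0$.
\end{itemize}
\end{definition}

Thus $\Malt(1)$ is the quasi Maltsev condition. Projections do not satisfy $\Malt(k)$, and adding a dummy variable shows that $\Malt(k)$ implies $\Malt(k+1)$. Moreover, $\Malt(3)$ implies every $\Lad(m)$: substitute $\mathbf 1$ and the two tuples with a single zero, at $0$ and at $m+1$.

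\begin{lemma}\label{lem:paths}
The path $\E_k$ is a blocker for $\Malt(k)$.
\end{lemma}
\begin{proof}
Write $\E_k$ as two directed paths $a_0,\dots,a_{k+1}$ and $b_0,\dots,b_{k+1}$ together with the edge $b_0\to a_{k+1}$. Give $a_i$ height $i$ and $b_i$ height $k+i$. Heights $k$ and $k+1$ are joined by the zigzag $a_k\to a_{k+1}\leftarrow b_0\to b_1$. Any other two consecutive heights are joined by one edge.

Suppose that $\E_k\models\Malt(k)$. Apply the operation to the sequences $(a_{k-i},\dots,a_k,b_1,\dots,b_{k+2-i})$ for $1\leq i\leq k$. Their zigzags occur at different steps, so Observation~\ref{obs:malt} yields a directed walk with $k+2$ edges. There is no such walk in $\E_k$.

Conversely, let $M\not\models\Malt(k)$ and let $I$ be a component of the free structure. Consider the minor of a vertex of $I$ along the height map. Since $M$ is constant-free, it lies in $M(A)$ for a least set $A$, and along an edge it is shifted by one. So there are $S\subseteq\N$ with $0\in S$, an operation $f\in M(S)$ and a map $j\colon I\to\N$ such that this minor of $v$ is $f$ shifted by $j(v)$, and $j(v)+S$ consists of heights.

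Fix $i\in S$ and send each $v$ to a vertex of height $j(v)+i$. At height $k$ choose $a_k$ exactly if $v$ has an incoming edge, and at height $k+1$ choose $b_1$ exactly if $v$ has an outgoing edge. This is a homomorphism unless some edge $v\to v'$ with $j(v)+i=k$ is the middle edge of a directed walk of length three. In that case $i<k$, the operation $v$ is independent of $b_0$, and $v'$ is independent of $a_{k+1}$. Hence the operation that gives this edge witnesses that $f$ is Maltsev in $i$. This cannot happen for all $i\in S$, because $M\not\models\Malt(k)$. So $I\to\E_k$, and~\ref{F:free} applies.
\end{proof}

For binary operations write $s\sqsubseteq s'$ if $s=p(x,x,y)$ and $s'=p(x,y,y)$ for some ternary $p$. The quasi Hagemann--Mitschke condition $\HM(k)$ asks for a chain of $k$ such steps from an operation independent of $x$ to one independent of $y$. It fails in $\T_{k+2}$~\cite[Theorem~5.4]{Starke}. For $f\in M(S)$ and $A\subseteq S$, let $[A]$ be the minor with $y$ on $A$ and $x$ elsewhere. Then
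\begin{equation}\label{eq:step}
[A]\sqsubseteq[A']\quad\text{whenever $f$ is Maltsev in $A\setminus A'$.}
\end{equation}
To obtain $p(x_1,x_2,x_3)$ from the witness $g$, substitute $x_3$ on $A\cap A'$, $x_2$ on $A'\setminus A$, the triple $(x_3,x_2,x_1)$ on $A\setminus A'$, and $x_1$ elsewhere.

\begin{lemma}\label{lem:tournaments}
For $k\geq1$, the tournament $\T_{k+2}$ satisfies $\Malt(k+1)$ but not $\Malt(k)$. Moreover, $\T_5\not\models\Lad(2)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:step}, $\Malt(k)$ implies $\HM(k)$. Applying~\eqref{eq:step} to $f_{\pi_3}$, $f$ and $f_{\pi_0}$ shows that $\Lad(2)$ implies $\HM(3)$:
\[[S_2]\sqsubseteq[z_3=1]=[z_1=z_3=1]\sqsubseteq[z_0=0\text{ or }z_2=0]\sqsubseteq[z_2=0]=[\emptyset].\]

For $\Malt(k+1)$, form the indicator digraph. Its vertices are the argument tuples over $\T_{k+2}$ of the operation $h$ and of its witnesses $g_1,\dots,g_{k+1}$, identified as the identities demand. Each vertex contains at most one tuple of $h$, and each edge comes from some $g_i$. It suffices to exclude a directed walk $v_0,\dots,v_{k+2}$. Choose $j$ such that the $k$ inner edges come from witnesses other than $g_j$. Then $v_1,\dots,v_{k+1}$ have well-defined $j$-th arguments, and these increase strictly. The first of them is an entry of every tuple in $v_1$, so it has a predecessor in $\T_{k+2}$. Likewise the last has a successor. This requires $k+3$ vertices.
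\end{proof}

Consequently $\T_{k+2}\leq\E_k$, so $\E_k\models\Malt(k+1)$ and $\E_1>\E_2>\cdots$.

\section{Shapes}\label{sec:shapes}

\begin{definition}
A \emph{shape} $P$ is a finite join-semilattice with greatest element $t$, together with a set $L\subseteq P$ of \emph{flags} and an \emph{exponent} $e\geq1$. The minimal elements other than $t$ are the \emph{marks}. Neither $t$ nor a mark is a flag. The \emph{skeleton} $N$ consists of $t$ and all joins of nonempty sets of marks.

A \emph{diagram} $F$ on $P$ consists of finite sets $F(v)$, commuting maps $F(v)\to F(w)$ for $v\leq w$, subsets $F^+(v)\subseteq F(v)$ for $v\in L$, and a permutation $\sigma$ of $F(t)$ with $\sigma^e=\mathrm{id}$. At a flag $v$, the elements of $F^+(v)$ are \emph{alive} and the others are \emph{dead}. A \emph{section} is a compatible choice of elements $x_v\in F(v)$ that is alive at every flag and has $\sigma x_t=x_t$.

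A minion $M$ \emph{satisfies} $F$ if $M\circ F$ has a section $(f_v)$, which we call a \emph{solution}. It is \emph{$P$-hard} if every diagram on $P$ that it satisfies has a section. Two shapes are \emph{equivalent} if they have the same hard minions.
\end{definition}

Unless we say otherwise, all elements are alive and $\sigma=\mathrm{id}$. Replacing $e$ by the product $e'$ of its prime divisors gives an equivalent shape: passing from $F(t)$ to the orbits of $\sigma^{e'}$ creates no new fixed points.

Let $v_1<\dots<v_s$ be flags. Let $F(v_1,\dots,v_s)$ be the disjoint union of $F(v_s)$ and the dead elements at $v_1,\dots,v_{s-1}$. The map $F(v_1)\to F(v_s)$ factors as
\begin{equation}\label{eq:chain}
F(v_1)\xrightarrow{\ \mathrm{in}\ }F(v_1,\dots,v_s)\xrightarrow{\ \mathrm{out}\ }F(v_s),
\end{equation}
where $\mathrm{in}$ moves an element up the chain until it is dead or reaches $v_s$. For every solution, the minor of $f_{v_1}$ along $\mathrm{in}$ equals $f_{v_s}\in M(F^+(v_s))$.

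\begin{lemma}\label{lem:fold}
Let $P$ and $Q$ be shapes with the same skeleton $N$ and the same exponent. Let $\varphi$ map the flags of $P$ to flags of $Q$ such that
\begin{enumerate}[label=(\alph*),nosep]
\item the fibres of $\varphi$ are chains, and $\varphi(v)<\varphi(w)$ implies $v<w$;
\item for $n\in N$, if $n\leq\varphi(v)$ then $n\leq v$, and if $\varphi(v)\leq n$ then $v\leq n$.
\end{enumerate}
Then every $Q$-hard minion is $P$-hard.
\end{lemma}
\begin{proof}
Let $M$ satisfy a diagram $F$ on $P$. We define $F'$ on $Q$. On $N$ it has the same sets, maps and permutation as $F$. If $w$ has the nonempty fibre $v_1<\dots<v_s$, put $F'(w)=F(v_1,\dots,v_s)$ and $F'^+(w)=F^+(v_s)$. For $w\in N$ this is consistent, since the fibre is then $\{w\}$ by~(b). By~(a) and~(b), the maps between these sets can be defined as $\mathrm{out}$, followed by a map of $F$, followed by $\mathrm{in}$. They commute by~\eqref{eq:chain}. At any other $w\in Q$ take the colimit of the sets already defined below $w$. At flags outside the image of $\varphi$ everything is alive.

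The solution of $F$ gives a solution of $F'$. At a colimit we use the minor of the operation at the greatest element of $N$ below $w$. Conversely, a section of $F'$ restricts to $N$ and extends from there to $P$ in the same way. The extension is alive along every fibre, so it is a section of $F$.
\end{proof}

In particular, a shape is determined up to equivalence by $e$ and the poset $N\cup L$ with its subsets $N$ and $L$. The next two lemmata translate between marks and Maltsev variables.

\begin{lemma}\label{lem:convert}
Let $(f_v)$ be a solution of $F$. Let $c$ be a mark and $u\geq c$, and suppose that the flags in the interval $[c,u]$ are covered by two chains. Let $Z$ be the set of elements of $F(u)$ that have no preimage in $F(c)$ whose images at all these flags are alive. Then $f_u$ is Maltsev in $Z$.
\end{lemma}
\begin{proof}
For $x\in F(c)$ let $\bar x$ be its image in $F(u)$. Let $\alpha(x),\beta(x)\in\{0,1\}$ record whether $x$ is alive along the first and the second chain. By~\eqref{eq:chain}, the minor of $f_c$ along $x\mapsto(\bar x,\alpha(x))$ is independent of the variables with $\alpha=0$. The same holds for $\beta$.

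Take three copies $z_1,z_2,z_3$ of each $z\in Z$. Send $x$ to $\bar x$ if $\bar x\notin Z$. Otherwise send it to $\bar x_1$ if $\alpha(x)=1$, to $\bar x_3$ if $\beta(x)=1$, and to $\bar x_2$ if neither holds. Let $g$ be the resulting minor of $f_c$. If we identify each $z_2$ with $z_3$, then $g$ becomes independent of these variables, and so becomes $f_u$. The same happens if we identify each $z_2$ with $z_1$.
\end{proof}

A shape is \emph{forked} if every mark has exactly two upper covers, and each of them is a flag or has a second lower cover. Let $c$ be a mark of a forked shape with upper covers $v,w$, and let $z\in F(c)$. To \emph{kill $z$ at $c$} we add to $F(v)$ and $F(w)$ new copies $z^v,z^w$ of the images of $z$. They map upwards as the originals do, and they are dead if they lie at a flag. We then replace $z$ by three elements $z_1,z_2,z_3$. At $v$ their images are the old image of $z$, $z^v$ and $z^v$. At $w$ they are $z^w$, $z^w$ and the old image of $z$.

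\begin{lemma}\label{lem:kill}
Let $F$ be a diagram on a forked shape, and let $F'$ arise by killing a set $Z_c$ at each mark $c$. The sections of $F'$ are the sections of $F$ that avoid all $Z_c$. If $F$ has a solution in $M$ with each $f_c$ Maltsev in $Z_c$, then $M$ satisfies $F'$.
\end{lemma}
\begin{proof}
A section cannot use $z^v$ or $z^w$, since each is dead or has no preimage at another lower cover. Hence it uses none of $z_1,z_2,z_3$. For the solution, replace each $f_c$ by its witness.
\end{proof}

Diagrams with the same set everywhere and identity maps now give the following.

\begin{observation}\label{obs:constant}
Let $M$ be $P$-hard. Then $M\not\models\Sigma_p$ for every prime $p\mid e$: use $\Z_p$ with $\sigma$ a rotation. If $P$ is forked and has $j\geq1$ marks, then $M\not\models\Malt(j)$: use $\{1,\dots,j\}$ and kill $i$ at the $i$-th mark.
\end{observation}

Finally, a shape is \emph{two-sided} if its flags can be divided into \emph{left} and \emph{right} ones so that the following holds among the elements above any one mark.
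\begin{enumerate}[label=(S\arabic*),nosep]
\item\label{S1} Two flags of the same side are comparable.
\item\label{S2} If some element is incomparable with a left flag $v$ and a right flag $w$, then $v\parallel w$.
\end{enumerate}

\section{Towers}\label{sec:towers}

\begin{definition}
A \emph{tower} $V$ consists of finite sets $V_r$ of elements of \emph{rank} $r\geq-1$, and partial maps $\lambda,\rho\colon V_r\to V_{r+1}$ called \emph{links}. Both links are defined on $V_{-1}$. Whenever $\lambda x$ and $\rho x$ are defined, $\rho\lambda x$ and $\lambda\rho x$ are defined and equal. Homomorphisms preserve ranks and links.
\end{definition}

The tower $\hG$ of a digraph $\G$ has the edges at rank $-1$ and the vertices at rank $0$, with $\lambda$ the tail and $\rho$ the head. For $r\geq-1$ let
\[B_r=\{(\lambda x,\rho x)\mid x\in\hG_r\text{ has both links}\},\]
regarded as a bipartite graph without isolated vertices. Then $\hG_{r+2}$ is the set of its components. The link $\rho$ sends a left vertex of $B_r$ to its component, and $\lambda$ does the same for a right vertex.

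By induction $\Pol(\G)$ acts on every $\hG_r$ and preserves the links. If $M$ is constant-free, then $M\circ\hG$ is a tower, where a link with domain $A$ becomes one with domain $M(A)$. By~\ref{F:free}, $M\circ\hG\to\hG$ implies $M\to\Pol(\G)$.

An \emph{$(R,\ell)$-tower} is a tower whose links are bijections from rank $R$ on, and in which the permutation $\tau=\lambda^{-1}\rho$ of rank $R$ satisfies $\tau^\ell=\mathrm{id}$. It is given by its ranks up to $R$ and by $\tau$, subject to $\rho x=\tau\lambda x$ for each $x$ of rank $R-1$ with both links. Elements of rank less than $R$ are \emph{low}. The links of $\hG$ are surjective from rank $0$ on, so they are eventually bijections. Hence $\hG$ is an $(R,\ell)$-tower, where $\ell$ is the order of $\tau$. We choose $R\geq1$ so large that the links are already bijections from rank $R-1$ on.

\subsection{The Shape of a Tower}

Suppose that $y$ and $y'$ are reached from $x$ by words in $\lambda,\rho$ with letter counts $(a,b)$ and $(a',b')$. Completing squares one at a time shows that both words extend to words with counts $(\max(a,a'),\max(b,b'))$ that reach the same element. So an element reached from $x$ is determined by its counts, and $y'$ is reached from $y$ if $(a,b)\leq(a',b')$. The link $\lambda$ at $y$ is \emph{forced} if $y=\rho x$ for some $x$ with both links, and symmetrically for $\rho$.

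A connected $(R,\ell)$-tower $U$ is \emph{layered} if there is a map $\pos$ from its low elements to $\Z$ with $\pos\lambda x=\pos x$ and $\pos\rho x=\pos x+1$ for all links between low elements. By~\ref{F:newman}, applied to the low elements and the orbits of $\tau$, the set $U_R$ is empty or a single orbit. If it is empty, let $t$ be the unique element without links and let $e=1$.

Otherwise let $e=\ell/|U_R|$. We \emph{twist} the links at each $x$ of rank $R-1$, replacing them by $\tau^{-\pos x}\lambda$ and $\tau^{-\pos x-1}\rho$. These agree when both are defined, and the squares ending at rank $R$ still commute. By~\ref{F:newman}, each component of the low part now leads to a single element of $U_R$. After shifting $\pos$ on each component, they all lead to the same element $t$.

Let $P(U)$ consist of the low elements and $t$, ordered by reachability, with exponent $e$. Its flags are the non-minimal low elements that have an unforced link. Diagrams and hardness make sense for $P(U)$ whether or not it is a semilattice.

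The poset $P(U)$ is two-sided. Indeed, letter counts embed the low elements above a mark into $\N^2$. Call a flag left if its $\lambda$-link is unforced, and right otherwise. If a left flag lies at $(a,b)$, then no low element lies at $(a',b')$ with $a'>a$ and $b'<b$. A path to such an element would use $\lambda$ at some $(a,b'')$ with $b''<b$, which would force $\lambda$ at $(a,b)$. This statement and its mirror image give~\ref{S1} and~\ref{S2}.

\begin{lemma}\label{lem:transfer}
Let $U$ be a layered $(R,\ell)$-tower with $U\not\to\hG$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $M$ is constant-free and $U\to M\circ\hG$, then $M$ is not $P(U)$-hard.
\item Suppose that $U'\to\hG$ whenever a homomorphism $U'\to U$ of $(R,\ell)$-towers has no right inverse. Then $\Pol(\G)$ is $P(U)$-hard.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $g=|U_R|$. If $g>0$, all links into $t$ are understood to be twisted.

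(a) For $v\in P(U)$ let $W(v)$ be the set of elements of $\hG$ with the rank of $v$. At a mark, keep only those that have all the links of $v$. A pair $(v,x)$ with $x\in W(v)$ can move along every link that $v$ and $x$ both have. Let $F(u)$ be the set of pairs with $v\leq u$ that have no move staying below $u$. The map $F(u)\to F(u')$ moves a pair as far as possible below $u'$. It is well defined by~\ref{F:newman}. At a flag $u$, the alive pairs are those $(u,x)$ for which $x$ has all the links of $u$. If $g>0$, let $\sigma$ act as $\tau^g$ on the pairs $(t,x)$ and fix the others.

The homomorphism $U\to M\circ\hG$ is a solution of $F$. Suppose that $F$ has a section. By induction on the rank, its value at each $u$ has the form $(u,x_u)$, and $x_u$ has all the links of $u$. For marks and flags the latter holds by definition. At any other low element every link is forced, so it follows from the square axiom in $\hG$. Then $u\mapsto x_u$ gives $U\to\hG$, a contradiction.

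(b) Let $F$ be a diagram without a section. We build $U'$ with low elements $(v,x)$, where $x\in F(v)$. The pair $(v,x)$ has the links of $v$, given by the maps of $F$, except that dead elements lose their unforced links. If $g>0$, let $U'_R$ be $\Z\times F(t)$ modulo $(i+g,x)=(i,\sigma x)$. Here $\tau$ adds $1$ to $i$, and the twisted links end at $i=0$. This is an $(R,\ell)$-tower. A right inverse of $U'\to U$ would be a section of $F$, so there is a homomorphism $\varphi\colon U'\to\hG$.

Suppose that $(f_v)$ is a solution in $\Pol(\G)$. Send $v$ to $f_v(\varphi(v,x):x\in F(v))$. This preserves all links, because $f_v$ is independent of the dead elements. If $g>0$, the image of $t$ is fixed by $\tau^g$, because $f_t$ is invariant under $\sigma$. So $U\to\hG$, a contradiction.
\end{proof}

\subsection{From Digraphs to Shapes}

\begin{theorem}\label{thm:decomposition}
Let $\G\models\Malt(k+1)$, and let $M$ be a constant-free minion with $M\not\to\Pol(\G)$. Then there is a forked two-sided shape $P$ with at most $k$ marks and exponent dividing $\ell$, such that $\Pol(\G)$ is $P$-hard and $M$ is not.
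\end{theorem}
\begin{proof}
Call an $(R,\ell)$-tower an \emph{obstruction} if it maps to $M\circ\hG$ but not to $\hG$. The tower $M\circ\hG$ is one. Every obstruction contains a \emph{minimal} one, all of whose proper $(R,\ell)$-subtowers map to $\hG$.

\emph{Step 1: minimal obstructions are small.} Let $U$ be a minimal obstruction. It is connected. Let $c_1,\dots,c_s$ be its low elements that are not the value of a link, and consider a homomorphism $U\setminus\{c_i\}\to\hG$. It would extend to $c_i$ if $c_i$ had no link, since $U\to M\circ\hG$ shows that the required rank of $\hG$ is nonempty. It would extend by surjectivity if $c_i$ had one link, and by bijectivity if $c_i$ had rank $R-1$. So $c_i$ has both links and rank $r_i\leq R-2$.

We show that $s\leq k$. Call a tuple $(d_1,\dots,d_s)$ of odd numbers \emph{feasible} if there is a homomorphism $\varphi\colon U\setminus\{c_1,\dots,c_s\}\to\hG$ such that, for every $i$, the left vertex $\varphi(\lambda c_i)$ and the right vertex $\varphi(\rho c_i)$ have distance at most $d_i$ in $B_{r_i}$. These two vertices always lie in the same component, since $\rho\lambda c_i=\lambda\rho c_i$. As $U\setminus\{c_i\}\to\hG$, every tuple with a large enough entry is feasible. The tuple $(1,\dots,1)$ is not, so there is a maximal infeasible tuple $d$.

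Suppose that $s>k$. For $i\leq k+1$ let $\varphi_i$ witness feasibility after $d_i$ is increased by $2$. Apply the operation from $\Malt(k+1)$ to $\varphi_1,\dots,\varphi_{k+1}$. Observation~\ref{obs:malt}(b), for the relations ``distance at most $d_i$'', shows that $d$ is feasible. This is a contradiction.

\emph{Step 2: the choice of $U$.} By Step~1, and since $U_R$ has at most one orbit, there are finitely many minimal obstructions up to isomorphism. Among them choose $U$ minimal in the homomorphism preorder. Every endomorphism of $U$ is an automorphism, since the image of an idempotent power is an obstruction contained in $U$. Suppose that $U'\to U$ and $U'\not\to\hG$. Then $U'$ contains a minimal obstruction, so $U\to U'$. Hence the given homomorphism $U'\to U$ has a right inverse.

\emph{Step 3: $U$ is layered.} By~\ref{F:cyclic} there is a cyclic polymorphism $f$ of prime arity $p$ greater than the number of low elements of $U$. Form $U'$ by replacing each low $x$ by copies $(x,i)$ with $i\in\Z_p$. Let $\lambda$ keep $i$ and let $\rho$ add $1$ to $i$; links into rank $R$ forget $i$. A homomorphism $U'\to\hG$ would give $U\to\hG$: apply $f$ to the images of the $p$ copies of each low element, and $f(x,\dots,x)$ at the other ranks. So $U'\to U$ has a right inverse, which gives a position function modulo $p$. It lifts to $\Z$, because every cycle of low elements is shorter than $p$.

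By Lemma~\ref{lem:transfer}, $\Pol(\G)$ is hard for $P=P(U)$ and $M$ is not.

\emph{Step 4: $P$ is a join-semilattice.} For low $v,w$ let $J$ be the set of their common lower bounds. Suppose that $J$ is disconnected, and let $K$ be a component. Put $\Z_p$ at all elements below $v$ or $w$, and a point elsewhere. The maps from $K$ to elements that are below $w$ but not below $v$ add $1$; all other maps between copies of $\Z_p$ are identities. This diagram has no section, but $f$ gives a solution. That contradicts hardness. So $J$ is empty or connected. In the second case it has a greatest element by~\ref{F:newman}. Thus any two elements with a common lower bound have a meet, and therefore $P$ has joins.

\emph{Step 5: $P$ is forked.} A mark $c$ has two distinct upper covers $x=\lambda c$ and $y=\rho c$. Suppose that $y$ is not a flag and has no other lower cover. Then $y$ has no $\rho$-link, and there is a homomorphism $\varphi\colon U\setminus\{c,y\}\to\hG$. Since $\varphi(x)$ has a $\rho$-link, $\varphi(x)=\lambda z$ for some $z$ with both links. Setting $\varphi(c)=z$ and $\varphi(y)=\rho z$ gives $U\to\hG$, a contradiction. The argument for $x$ is symmetric.
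\end{proof}

\subsection{From Shapes to Digraphs}

An element $x$ of a tower is \emph{deep} if $x$, $\lambda x$ and $\rho x$ all have both links. A tower with finitely many elements is an $(R,\ell)$-tower for every $\ell$ and every large $R$.

\begin{lemma}\label{lem:realise}
Let $U$ be a finite layered tower with at least one mark. Suppose that all marks are deep and that the identity is the only endomorphism. Suppose also that there is a spanning tree $T$ of links such that every map from $U$ to a tower that preserves ranks and the links in $T$ is a homomorphism. Then there is a digraph $\G$ such that $M\to\Pol(\G)$ if and only if $M$ is $P(U)$-hard. Moreover, $\Pol(\G\times\C_p)$ is $P(U)$-hard and fails $\Sigma_p$, for every prime $p$.
\end{lemma}
\begin{proof}
We first find a tower $D$ such that $V\to D$ if and only if $U\not\to V$. Let $h$ be the largest rank in $U$. Regard $T$ as a relational tree with unary relations for the ranks, and take $D_T$ from~\ref{F:dual}. If $U\not\to V$, there is a homomorphism $\gamma$ from the ranks up to $h$ of $V$ to $D_T$. The \emph{profile} of $x\in V$ is the partial function that sends $(a,b)$ to the value of $\gamma$ at the element reached from $x$ with counts $(a,b)$. It determines the profiles of $\lambda x$ and $\rho x$ up to rank $h$. For $r\leq h$ let $D_r$ be the finite set of all profiles of rank $r$, for all such $V$ and $\gamma$. Above $h$ let $D$ have one point in each rank, with total links from rank $h$ on. Taking profiles gives $V\to D$, and evaluation at $(0,0)$ shows that $U\not\to D$.

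Next we enlarge $D$, for $r=h,h-1,\dots,-1$ in turn. For every $z$ of rank $r+2$, add an element $x_z$ whose only link is $\rho x_z=z$ and an element $y_z$ whose only link is $\lambda y_z=z$. Then add elements of rank $r$ whose pairs of links are $(x_z,y)$ and $(x,y_z)$, for all $y\in\lambda^{-1}(z)$ and $x\in\rho^{-1}(z)$. Now the elements of rank $r+2$ are exactly the components of the bipartite graph of rank $r$, and later steps do not affect this. So the result is the tower $\hG$ of a digraph, once parallel edges are identified.

No new element is deep, and old elements have no new links. Hence $U\not\to\hG$, while $D\to\hG$. If $U'\to U$ has no right inverse, then $U\not\to U'$ by the assumption on endomorphisms, so $U'\to\hG$. By Lemma~\ref{lem:transfer}(b), $\Pol(\G)$ is $P(U)$-hard, and so is every minion that maps to it.

Conversely let $M$ be $P(U)$-hard. Deep marks make $P(U)$ forked, so $M$ is constant-free by Observation~\ref{obs:constant}. Lemma~\ref{lem:transfer}(a) gives $U\not\to M\circ\hG$. Hence $M\circ\hG\to D\to\hG$, and $M\to\Pol(\G)$.

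The links of $\widehat\C_p$ are bijections, so $\G\times\C_p$ has the tower $\hG\times\widehat\C_p$. Since $\pos$ gives $U\to\widehat\C_p$, Lemma~\ref{lem:transfer}(b) applies to this digraph as well. Its permutation $\tau$ is a $p$-cycle. A cyclic polymorphism of arity $p$, applied to this cycle, would produce a fixed point of $\tau$.
\end{proof}

\section{Ladders}\label{sec:ladders}

\begin{definition}
Let $m\geq2$. An \emph{$m$-ladder} in a shape consists of marks $c,c',c''$ and distinct elements $w_0,\dots,w_{m+1}$ above $c$ such that
\begin{itemize}[nosep]
\item $w_1,\dots,w_m$ are flags, and $w_i<w_j$ if and only if $j\geq i+2$;
\item $c'\leq w_0$ and $c'\not\leq w_1$;
\item $c''\leq w_{m+1}$, and $c''\not\leq w_i$ for $i\leq m$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:ladderhard}
If a forked shape $P$ has an $m$-ladder, then no $P$-hard minion satisfies $\Lad(m)$.
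\end{lemma}
\begin{proof}
Let $F(v)$ be the projection of $S_m$ to the coordinates $i$ with $v\leq w_i$. Then $F(c)=S_m$, $F(w_i)=\pi_i(S_m)$, $F(c')=F(w_0)$ and $F(c'')=F(w_{m+1})$. For $1\leq i\leq m$ declare the tuples with $z_i=0$ dead at $w_i$. Kill $\mathbf 1$ at $c$, the tuples with $z_0=0$ at $c'$, and those with $z_{m+1}=0$ at $c''$. By Lemma~\ref{lem:kill}, the result has no section and is satisfied by every minion with $\Lad(m)$.
\end{proof}

\subsection{Shapes without Ladders}

\begin{lemma}\label{lem:bounded}
For fixed $k$ and $e$ there are, up to equivalence, only finitely many two-sided shapes with at most $k$ marks, exponent $e$ and no ladder.
\end{lemma}
\begin{proof}
Remove as many flags as possible without changing the equivalence class. This preserves the hypotheses. Call a map $\varphi\colon L\to L$ a \emph{folding} if it satisfies the conditions of Lemma~\ref{lem:fold}. That lemma shows that the flags outside $\varphi(L)$ can be removed, so every folding is surjective. Since $|N|\leq2^k$, it suffices to bound $|L|$ in terms of $k$.

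The \emph{colour} of a flag $v\notin N$ is the pair of sets $\{n\in N\mid n\leq v\}$ and $\{n\in N\mid n\geq v\}$. Let $K$ be a colour class, and let $u$ be the join of the marks below it. The class $K$ is convex in $L$, and by~\ref{S1} it consists of a left and a right chain. Call the components of the incomparability graph of $K$ its \emph{blocks}. As in any poset, the blocks are linearly ordered. The foldings below move flags only within $K$, so they satisfy condition~(b) of Lemma~\ref{lem:fold}.

\emph{Claim. Within a block, every left flag is incomparable with every right flag.}

Suppose that a block $B$ violates this, so $|B|\geq3$. The greatest left flag and the greatest right flag of $B$ are incomparable, since otherwise one of them is comparable with all of $B$. Sending each flag of $B$ to the greatest one of its side is not surjective, so it is not a folding. Hence some flag $w^-\notin B$ is below some but not all elements of $B$. Symmetrically, some flag $w^+\notin B$ is above some but not all elements of $B$. Neither lies in $K\cup N$. By convexity, each is incomparable with some element of $B$.

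The block $B$ contains a comparable pair of a left and a right flag. So by~\ref{S2}, each $n\in N$ that shares a mark below it with $u$ is below all of $K$ or above all of $K$. We apply this twice.

Every $n\in N$ above $w^-$ must be above $K$. As the colour of $w^-$ differs from that of $K$, we get $u\not\leq w^-$. Thus $u\parallel w^-$, and some mark $c'\leq u$ is not below $w^-$.

For $n\in N$ below $w^+$, the join $n\vee u$ cannot be above $K$, so $n\leq u$. As the colour of $w^+$ differs from that of $K$, some $u'\in N$ is above $K$ but not above $w^+$. Then $u'\parallel w^+$, so $u'\neq t$. Hence some mark $c''\leq u'$ is not below $u$. It is not below $w^-$, $w^+$ or any element of $K$.

Let $w^-=w_1,\dots,w_m=w^+$ be a shortest path in the incomparability graph with all inner vertices in $B$. Put $w_0=u$ and $w_{m+1}=u'$. This is an induced path, and $w_0<w_j$ for all $j\geq2$. By induction on $i$ we get $w_i<w_j$ for $j\geq i+2$, since otherwise $w_{i-1}<w_j<w_i$. With any mark $c\leq w^-$ we have a ladder. This proves the claim.

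List the colours so that $v<w$ implies that the colour of $v$ is not later than that of $w$. Suppose inductively that there are at most $b$ flags in $N$ or of colours earlier than that of $K$. The \emph{trace} of $v\in K$ is the set of those flags that lie below $v$. There are at most $2^b$ traces, and the flags of $K$ with a given trace form a convex set.

Suppose that two consecutive flags of one side of a block have the same trace. By the claim, sending the lower to the upper one is a folding. So each trace occurs at most once on each side of a block.

Suppose that three consecutive blocks consist entirely of flags of one trace. They are antichains of size at most two, so among them are consecutive blocks $B<B'$ with $|B|\leq|B'|$. An injection $B\to B'$, extended by the identity, is a folding. This is impossible. By convexity each trace therefore meets at most four blocks, and $|K|\leq8\cdot2^b$. There are at most $3^{|N|}$ colours, so $|L|$ is bounded.
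\end{proof}

\subsection{Ascending Chains}

We regard subsets of $\Z^2$ as towers, with $\lambda$ and $\rho$ the unit steps in the first and second coordinate. The rank is the coordinate sum, shifted so as to be nonnegative. A \emph{square} is a copy of $\{0,1,2\}^2$. For $m\geq2$ consider the band
\[\{(a,b)\mid 0\leq a\leq\lfloor(m+3)/2\rfloor,\ \ 0\leq b\leq\lfloor(m+4)/2\rfloor,\ \ -3\leq a-b\leq2\}.\]
It contains $o=(0,0)$ and the points $w_0,\dots,w_{m+1}$ given by
\[w_0=(0,1),\qquad w_{2i+1}=(i+1,i),\qquad w_{2i+2}=(i,i+2).\]
Let $U_m$ arise by gluing three otherwise disjoint squares to the band, with their greatest elements at $o$, $w_0$ and $w_{m+1}$. Their least elements $c,c',c''$ are the marks of the forked shape $X_m=P(U_m)$. Its flags are $o,w_0,\dots,w_m$ and the two upper covers of each mark. The marks and the $w_i$ form an $m$-ladder.

Lemma~\ref{lem:realise} applies to $U_m$. An endomorphism fixes the greatest element and hence preserves coordinates. The deep elements are the marks and some band points with $a-b\in\{-1,0\}$. The marks have the distinct coordinates $(-2,-2)$, $(-2,-1)$ and $w_{m+1}-(2,2)$, and the last of these has $a-b\in\{1,-2\}$. So the marks are fixed, and the endomorphism is the identity. For the tree, choose one incoming link at every non-minimal point of the band and of each square. Any second incoming link in the same piece is then preserved by the square axiom. Let $\Y_m$ be the resulting digraph.

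\begin{lemma}\label{lem:Y}
The digraph $\Y_m$ is a blocker for $\Lad(m)$, and $\Y_m\leq\Y_{m+2}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ladderhard}, an $X_m$-hard minion fails $\Lad(m)$. Conversely, let $(f_v)$ solve a diagram $F$ on $X_m$ without a section. Apply Lemma~\ref{lem:convert} to the three squares. This gives sets $Z\subseteq F(o)$, $Z_0\subseteq F(w_0)$ and $Z_{m+1}\subseteq F(w_{m+1})$ in which the respective operations are Maltsev. For $1\leq i\leq m$ let $Z_i$ be the set of dead elements at $w_i$.

Map $x\in F(o)$ to the tuple $z\in S_m$ that has $z_i=0$ exactly if the image of $x$ at $w_i$ lies in $Z_i$. The composite of this map with $\pi_i$ factors through $F(w_i)$. The preimage of $\mathbf 1$ lies in $Z$, since $F$ has no section. So the minor of $f_o$ along this map witnesses $\Lad(m)$.

For the second statement, map the flags of $X_{m+2}$ to those of $X_m$. Send $w_i$ to $w_{i-2}$ for $i\geq3$, and every other flag to its namesake. By Lemma~\ref{lem:fold}, $\Pol(\Y_m)$ is $X_{m+2}$-hard.
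\end{proof}

\begin{lemma}\label{lem:strict}
If $2\leq n<m$, then $\Y_m\models\Lad(n)$. In particular, $\Y_n<\Y_{n+2}$.
\end{lemma}
\begin{proof}
It suffices to find a minion $M$ that is $X_m$-hard but not $X_n$-hard. We keep the notation above for $X_n$, and put bars on the named elements of $X_m$.

\emph{The minion.} For $w\in X_n$ let $T_w$ be the diagram with $\{0,1\}$ at the elements $v\leq w$, identity maps between these sets, and a point elsewhere. We call its two sections \emph{thread $0$} and \emph{thread $1$}. Consider the following \emph{tests}:
\begin{enumerate}[nosep,leftmargin=3em]
\item[(A)] the one-point diagram, with the point killed at one mark (three tests);
\item[(B)] $T_{w_0}$, with $1$ killed at $c$ and $0$ killed at $c'$;
\item[(C)] $T_{w_{n+1}}$, with $1$ killed at $c$ and $0$ killed at $c''$;
\item[(D$_i$)] $T_{w_i}$, with $1$ killed at $c$ and $0$ dead at $w_i$, for $1\leq i\leq n$.
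\end{enumerate}
Their disjoint union $F$ has no section. Add to the Hasse diagram of $X_n$ an edge $v^+\to v$ for each flag $v$, and put $F(v^+)=F^+(v)$. We say that $v^+$ is below $w$ if $v\leq w$.

For a set $S$, consider the graph whose vertices are the pairs $(v,\alpha)$ with $\alpha\colon F(v)\to S$. We call $v$ the \emph{label}. For each edge $v\to w$, join $(w,\alpha)$ to $(v,\alpha')$, where $\alpha'$ is the composite $F(v)\to F(w)\to S$. Let $M(S)$ be the set of components of this graph. Then $M$ is a minion, and the components of the pairs $(v,\mathrm{id})$ solve $F$. So $M$ is not $X_n$-hard.

\emph{Running a test.} Suppose that $(W_v)$ is a solution in $M$ of a diagram $D$ on $X_m$ without a section. Each $W_v$ is a connected labelled graph. For $v\leq v'$ there is a label-preserving homomorphism $W_v\to W_{v'}$. For each mark $d$ of $X_m$, choose a vertex $(\mu(d),\alpha_d)$ of $W_d$ labelled by a mark of $X_n$. Its images in the graphs $W_v$ with $v\geq d$ are the \emph{base points} of $d$.

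Fix a test, and choose for each $d$ an element $x_d$ of the test at $\mu(d)$ that is not killed. The \emph{lift} of $W_v$ has vertices $(w,\alpha,x)$, where $(w,\alpha)\in W_v$ and $x$ is an element of the test at $w$. Its edges follow the maps of the test. The value $\alpha(x)$ is constant on each component of the lift. The test \emph{succeeds at $v$} if the $x_d$ over the base points lie in one component, and this component projects onto $W_v$. If the test succeeded at $\bar w_0$, at $\bar w_{m+1}$ and at all flags, then the values $\alpha_d(x_d)$ would generate a section of $D$. So it fails at one of these elements.

To establish success we may ignore the killing. A walk through a killed element $z$ can be rerouted through $z_1$, through $z_3$, or along the zigzag through $z_1,z_2,z_3$. Ignoring the killing, each thread gives a copy of $W_v$ in the lift, except that in (D$_i$) thread $0$ omits the label $w_i^+$. The two threads of $T_w$ meet at every label that is not below $w$.

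A test (A) killed at a mark outside the image of $\mu$ would succeed everywhere. So $\mu$ is a bijection. In the other tests we choose $x_d$ on thread $0$, unless it is killed there.

Test (B) can fail at $v$ only if $v$ is above two marks and all labels of $W_v$ are below $w_0$. Hence $\mu\{\bar c,\bar c'\}=\{c,c'\}$, and all labels of $A_0:=W_{\bar w_0}$ are below $w_0$. In the same way, (C) shows that all labels of $A_{n+1}:=W_{\bar w_{m+1}}$ are below $w_{n+1}$. Put $v_0=\bar w_0$ and $v_{n+1}=\bar w_{m+1}$.

Let (D$_i$) fail at $v_i$, which is a flag or $\bar w_{m+1}$. Then some $x_{d_i}$ with $d_i\leq v_i$ is not connected to thread $1$. Necessarily $d_i\in\{\bar c,\bar c'\}$. Delete the vertices labelled $w_i^+$ from $W_{v_i}$, and let $A_i$ be the component of the base point of $d_i$. All labels of $A_i$ are below $w_i$. Moreover $A_i\neq W_{v_i}$, since otherwise thread $0$ makes the test succeed. Hence $A_i$ contains the label $w_i$.

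\emph{Counting.} Let $0\leq i,j\leq n+1$ with $|i-j|=1$. Then $A_i$ has a label that is not below $w_j$: it is $c'$ for $i=0$, it is $c''$ for $i=n+1$, and it is $w_i$ otherwise. Suppose that $v_i\leq v_j$. We show that $A_i$ maps into $A_j$, which is a contradiction. This is clear for $j\in\{0,n+1\}$. For the other $j$, the graph $A_i$ is connected, avoids the label $w_j^+$, and contains a base point of $\bar c$ or $\bar c'$. If this is not the base point of $d_j$, then $v_j\geq\bar w_0$. In that case the image of $A_0$ joins the two base points, and it also avoids $w_j^+$.

So $v_i\parallel v_{i+1}$ for all $i$. For $1\leq i\leq n$, the element $v_i$ is above $\bar c$ or $\bar c'$. It is not below $\bar w_0$, because $W_{v_i}$ has the label $w_i$. Hence $v_i\in\{\bar w_1,\dots,\bar w_{m+1}\}$. Thus $v_0,\dots,v_{n+1}$ is a walk between the ends of the path $\bar w_0\parallel\bar w_1\parallel\dots\parallel\bar w_{m+1}$. This forces $n\geq m$, a contradiction.
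\end{proof}

\section{Proof of the Main Result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication $(2)\Rightarrow(1)$ is clear. Lemmata~\ref{lem:paths} and~\ref{lem:Y} give $(3)\Leftrightarrow(4)$.

$(1)\Rightarrow(4)$ If (4) fails, then one of the infinite chains $\E_1>\E_2>\cdots$ and $\Y_m<\Y_{m+2}<\cdots$ lies above $\G$.

$(3)\Rightarrow(2)$ Choose $k$ with $\G\models\Malt(k+1)$. Let $\mathcal S$ be the class of two-sided shapes that have at most $k$ marks, no ladder, and an exponent whose prime divisors are at most $|V(\G)|$. Exponents can be made squarefree, so by Lemma~\ref{lem:bounded} the class $\mathcal S$ has finitely many equivalence classes.

Let $\Hb,\Hb'\geq\G$ be nontrivial with $\Hb'\not\leq\Hb$. Theorem~\ref{thm:decomposition} gives a forked two-sided shape $P$ with at most $k$ marks such that $\Pol(\Hb)$ is $P$-hard and $\Pol(\Hb')$ is not. Then $\Pol(\G)$ is $P$-hard too. By Lemma~\ref{lem:ladderhard}, Observation~\ref{obs:constant} and~\ref{F:cyclic}, we have $P\in\mathcal S$. So the type of a nontrivial digraph above $\G$ is determined by the shapes in $\mathcal S$ for which it is hard. There are only finitely many possibilities.
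\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tournaments}]
By Lemma~\ref{lem:tournaments}, $\T_4$ satisfies $\Malt(3)$ and hence every $\Lad(m)$. The same lemma gives $\T_5\leq\Y_2<\Y_4<\cdots$. Finally, $\T_{n+1}\leq\T_n$ for all $n$~\cite[Lemma~5.1]{Starke}.
\end{proof}

\section{The Fourth and Fifth Levels}\label{sec:levels}

We need three more kinds of conditions.
\begin{itemize}[nosep]
\item $\Malt^+$ asks for a ternary $h$ that is Maltsev in its first variable and in its second variable, and satisfies $h(x,x,y)\approx h(x,x,x)$.
\item $\MC(p)$ asks for $f(x_1,\dots,x_p,z)$ that is cyclic in the $x_i$ and Maltsev in $z$.
\item $\Sigma_{p,q}$ asks for an operation with variable set $\Z_p\sqcup\Z_q$ that is invariant under rotating both parts at once.
\end{itemize}
Adding dummy variables gives the implications
\begin{equation}\label{eq:implications}
\begin{gathered}
\Malt(1)\Rightarrow\Malt(2)\Rightarrow\Malt(3),\qquad \Malt(2)\Rightarrow\Malt^+,\\
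\Malt(1)\Rightarrow\MC(p),\qquad \Sigma_p\Rightarrow\MC(p),\qquad \Sigma_p\Rightarrow\Sigma_{p,q}.
\end{gathered}
\end{equation}
Let $\Phi(\G)$ be the set of conditions in~\eqref{eq:implications} that $\G$ fails. It is \emph{closed}: it contains every condition from which these arrows lead to one of its members.

\begin{lemma}\label{lem:twomarks}
Let $P$ be a forked two-sided shape of exponent $1$ with exactly two marks $c,c'$, and let $u=c\vee c'$.
\begin{enumerate}[label=(\alph*),nosep]
\item If all flags are below $u$, then $M$ is $P$-hard if and only if $M\not\models\Malt(2)$.
\item If some flag $v$ is not below $u$, then every $P$-hard minion fails $\Malt^+$. The converse holds if $v$ is the only such flag and $v>u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a solution of a diagram $F$ without a section, let $Z,Z'\subseteq F(u)$ be the sets from Lemma~\ref{lem:convert} for $c$ and $c'$. In case (a) they cover $F(u)$, so a minor of $f_u$ witnesses $\Malt(2)$. The other direction is Observation~\ref{obs:constant}. For the converse in (b), the set $F(u)$ is covered by $Z$, $Z'$ and the preimage $Z''$ of the dead elements at $v$. Send $Z''$ to $3$, the rest of $Z$ to $1$, and everything else to $2$. The minor of $f_u$ along this map witnesses $\Malt^+$.

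For the first part of (b), put $\{1,2,3\}$ at the elements below $u$, and its quotient that identifies $1$ with $2$ elsewhere. Declare $3$ dead at $v$, and kill $1$ at $c$ and $2$ at $c'$. This diagram has no section, and $\Malt^+$ provides a solution.
\end{proof}

Take two disjoint squares with greatest elements $(-1,0)$ and $(0,-1)$, and link these to a new point $(0,0)$. A second tower is obtained by adding the links $(0,0)\to(1,0)\to(2,0)$. Lemma~\ref{lem:realise} applies to both towers, for the same reasons as for $U_m$. Let $\E_2'$ and $\E_2^+$ be the resulting digraphs. By Lemma~\ref{lem:twomarks}, they are blockers for $\Malt(2)$ and $\Malt^+$.

From now on we need the blocker property only for polymorphism minions of digraphs.

\begin{lemma}\label{lem:blockers}
The digraphs $\T_3$, $\E_2$, $\E_3$, $\E_2^+$, $\C_p$, $\C_p+\C_q$, $\T_3+\C_p$ are blockers for $\Malt(1)$, $\Malt(2)$, $\Malt(3)$, $\Malt^+$, $\Sigma_p$, $\Sigma_{p,q}$, $\MC(p)$, respectively. In each case $\Phi$ is the least closed set containing the condition.
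\end{lemma}
\begin{proof}
For $\T_3$, $\C_p$ and $\C_p+\C_q$ this is in~\cite[Chapters~2 and~3]{Starke}, except that $\T_3\models\Malt(2)$ is part of Lemma~\ref{lem:tournaments}. By~\eqref{eq:step}, $\Malt^+$ implies $\HM(2)$, so $\T_4\leq\E_2^+$. Recall that $\T_{k+2}\leq\E_k$. The maximum operation shows that transitive tournaments satisfy all $\Sigma_p$. So $\E_2,\E_3,\E_2^+$ satisfy all $\Sigma_p$, and $\E_2,\E_2^+$ satisfy $\Malt(3)$. It remains to prove $\E_k\models\Malt^+$ and to treat $\T_3+\C_p$.

Let $\sim$ mean ``same height'' in $\E_k$ and ``same component'' in $\T_3+\C_p$. To show that a polymorphism $h$ is Maltsev in one variable, it suffices to define the witness $g(a,b,c;\bar w)$ for $a\sim b\sim c$. On the other tuples use $h(c;\bar w)$ if $a\sim b$, and $h(a;\bar w)$ otherwise.

In $\E_k$, read $a_k,b_1$ as $1$ and $b_0,a_{k+1}$ as $0$. The edges between heights $k$ and $k+1$ are then all pairs except $(1,1)$. Put $h(x,y,z)=x\wedge y$ if $x\sim y$, and $h(x,y,z)=z$ otherwise. The witness for the first variable is $(a\oplus b\oplus c)\wedge y$ if $a\sim y$, and $z$ otherwise. The second variable is symmetric. So $\E_k\models\Malt^+$.

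Let $\G=\T_3+\C_p$. Extend a $\Malt(2)$ operation of $\T_3$ by returning the first argument that lies in $\C_p$. Using $a-b+c$ on $\C_p$, we see that $\G\models\Malt(2)$. For a prime $q\neq p$ we also have $\G\models\Sigma_q$. Take the maximum on $\T_3$ and the average on $\C_p$. Rotation acts freely on the mixed patterns of components, so on those we can choose projections equivariantly. On the other hand, a witness $f$ of $\MC(p)$ would give a loop at $f(0,\dots,p-1,z)$, where $z$ is the middle vertex of $\T_3$, by Observation~\ref{obs:malt}(b).

Finally let $M$ be constant-free with $M\not\to\Pol(\G)$. For this digraph $\ell=p$. By Theorem~\ref{thm:decomposition}, $M$ satisfies a diagram without a section on a two-sided shape with at most one mark and exponent dividing $p$. By Lemma~\ref{lem:convert}, $f_t$ is Maltsev in the set of fixed points of $\sigma$; if there is no mark, this set is empty. Send the fixed points to $z$ and each other orbit equivariantly onto $x_1,\dots,x_p$. This shows $M\models\MC(p)$.
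\end{proof}

\begin{lemma}\label{lem:small}
Let $\G,\Hb$ be nontrivial, with $|\Phi(\G)|\leq2$ and $\Phi(\G)\subseteq\Phi(\Hb)$. Then $\Hb\leq\G$.
\end{lemma}
\begin{proof}
Since $\Phi(\G)$ is closed, $\G$ satisfies $\Malt(3)$, $\Malt^+$, all $\MC(p)$ and all $\Sigma_{p,q}$. Suppose that $\Hb\not\leq\G$. Theorem~\ref{thm:decomposition} gives a forked two-sided shape $P$ with at most two marks for which $\Pol(\G)$ is hard and $\Pol(\Hb)$ is not. We may take its exponent $e$ squarefree.

If $pq\mid e$, the constant diagram $\Z_p\sqcup\Z_q$ shows that $\G\not\models\Sigma_{p,q}$. If $p\mid e$ and there is a mark, the constant diagram $\Z_p\sqcup\{z\}$ with $z$ killed shows that $\G\not\models\MC(p)$. In both diagrams $\sigma$ is the rotation. So $e=1$, or $e$ is prime and there is no mark.

If there is no mark, a solution of a diagram without a section forces $e=p$ and gives $\Hb\models\Sigma_p$. With one mark, Lemma~\ref{lem:convert} gives $\Hb\models\Malt(1)$. With two marks we are in case (a) of Lemma~\ref{lem:twomarks}, so $\Hb\models\Malt(2)$. By Observation~\ref{obs:constant}, $\G$ fails the respective condition. This contradicts $\Phi(\G)\subseteq\Phi(\Hb)$.
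\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
To each closed set $\Phi$ with at most three elements we assign a digraph $\Hb_\Phi$. We assign $\Pb_1$, $\C_p$ and $\T_3$ to $\emptyset$, $\{\Sigma_p\}$ and $\{\Malt(1)\}$. The remaining closed sets are these.
\[
\begin{array}{ll@{\qquad\quad}ll}
\Phi&\Hb_\Phi&\Phi&\Hb_\Phi\\\hline
\Sigma_p,\Sigma_q&\C_{pq}&\Malt(1),\Sigma_p,\Sigma_q&\T_3\times\C_{pq}\\
\Malt(1),\Sigma_p&\T_3\times\C_p&\Malt(1),\Sigma_p,\MC(p)&\T_3+\C_p\\
\Malt(1),\Malt(2)&\E_2&\Malt(1),\Malt(2),\Sigma_p&\E_2'\times\C_p\\
\Sigma_p,\Sigma_q,\Sigma_r&\C_{pqr}&\Malt(1),\Malt(2),\Malt^+&\E_2^+\\
\Sigma_p,\Sigma_q,\Sigma_{p,q}&\C_p+\C_q&\Malt(1),\Malt(2),\Malt(3)&\E_3
\end{array}
\]
Each digraph in the table is a blocker, or a direct product of blockers that pp-constructs its factors. For $\E_2'\times\C_p$ this is Lemma~\ref{lem:realise}; for the other products see~\cite[Chapters~2 and~5]{Starke}. A product satisfies every condition that all its factors satisfy. So Lemma~\ref{lem:blockers} gives $\Phi(\Hb_\Phi)=\Phi$, and a nontrivial $\G$ pp-constructs $\Hb_\Phi$ if and only if $\Phi\subseteq\Phi(\G)$.

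If $\G$ is nontrivial and $|\Phi(\G)|\leq2$, then $\G\equiv\Hb_{\Phi(\G)}$ by Lemma~\ref{lem:small}. Hence the nontrivial types above $\Hb_\Phi$ correspond to the closed subsets of $\Phi$, and $\Hb_\Phi$ lies on level $|\Phi|+2$. If $|\Phi(\G)|\geq3$, then $\Phi(\G)$ has a closed subset $\Phi$ of size three. Then $\G\leq\Hb_\Phi$, so either $\G\equiv\Hb_\Phi$ or $\G$ is not on the first five levels.
\end{proof}

\section{Concluding Remarks and Directions for Further Research}

The last section settles further questions from~\cite[Chapters~3, 5 and~6]{Starke}. The lower covers of $\T_3$ are $\Pb(3,1,3)$ and the products $\T_3\times\C_p$. The antichain $\T_4,\C_2,\C_3,\C_5,\dots$ is not maximal, because comparing the sets $\Phi$ shows that $\Pb(4,1,4)$ is incomparable with all its members.

A digraph on the $n$-th level satisfies $\Malt(n)$. So the proof of Theorem~\ref{thm:main} also shows that each level has only finitely many types that satisfy $\Sigma_p$ for all $p$ outside a given finite set. We have not listed these types beyond the fifth level.

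\begin{problem}
Is it decidable whether a given digraph lies on a finite level?
\end{problem}

Towers depend on having a single binary relation, so our proof does not cover arbitrary finite structures.

\begin{problem}
In the poset of all finite structures, does every element on a finite level have only finitely many elements above it?
\end{problem}

\end{document}
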